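\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\M}{{\mathcal M}_1}
\newcommand{\J}{{\mathcal J}_1}
\newcommand{\eps}{\varepsilon}
\newcommand{\fall}{\operatorname{fall}}
\newcommand{\rise}{\operatorname{rise}}
\newcommand{\diam}{\operatorname{diam}}

\title{A Short Proof of the Inducing Theorem for Weak Convergence in the
Skorohod $\M$ Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Melbourne and Zweim\"uller lifts weak invariance principles in the
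Skorohod $\M$ topology from a first return map to the underlying system,
provided that excursions are nearly monotone. We prove this theorem by one
explicit matching of completed graphs. Apart from the definition of the
topology, the proof uses only the ergodic theorem and the portmanteau theorem.
It needs neither the continuity of random time changes nor a theorem on
changing the initial measure.
\end{abstract}

\textbf{Keywords:} Functional limit theorems, induced dynamical systems,
Skorohod topologies, L\'evy processes

\textbf{MSC codes:} 37A50; 37D25, 60F17

\section{Introduction}

Limit laws for slowly mixing dynamical systems are commonly obtained by
inducing: the law is proved for a well-behaved return map and then transferred
to the system of interest~\cite{Ratner73,MT04}. When the return time has heavy
tails, the limit is typically a stable law~\cite{Gouezel04}, and the associated
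weak invariance principle (WIP) has a L\'evy process as its limit. A jump of
this process is produced by a long excursion made of many small steps. This
rules out convergence in Skorohod's $\J$ topology~\cite{TK10}, but not in his
$\M$ topology~\cite{Skorohod56}.

Melbourne and Zweim\"uller~\cite[Theorem~2.2]{MZ15} showed that a WIP in the
$\M$ topology can be transferred whenever the ergodic sums are close to
monotone along excursions. Their theorem has since been applied to billiards
with flat cusps~\cite{MV20}. There are versions for the uniform
topology~\cite[Appendix~A]{GM16}, the $\mathcal M_2$ topology~\cite{MV20},
vector-valued observables~\cite{CFKM20} and decorated
paths~\cite{FFMT24,CKM24}.

The shortest earlier proof of the theorem that we know of is the original one.
It has four stages. The ergodic sums are decomposed by means of lap numbers.
The main term is treated as a random time change of the induced process, using
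the continuity of composition in the $\M$
topology~\cite[Theorem~13.2.3]{Whitt}. Each excursion is then compared with a
single jump through two auxiliary paths. Finally, convergence is carried from
the inducing set to the whole space by a theorem of Eagleson
type~\cite{Eagleson76,Zweimuller07}.

In this paper, we replace the first three stages by a direct comparison of the
original process with the induced one. Their completed graphs pass through the
same heights at corresponding returns, and the ergodic theorem says that, after
a linear rescaling, they do so at nearly the same times. One formula matches
the graphs between returns, and this accounts for the time change and the
excursions at once. The fourth stage disappears, because the orbit segment
before the first visit to the inducing set can be counted as part of the first
excursion.

The idea of straightening an excursion by its running maximum is taken
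from~\cite[Lemma~3.5]{MZ15}. Here we cap the maximum at the final height, so
that it parametrizes the jump of the induced process exactly. Our passage from
paths to distributions adapts the usual proof of the converging together
theorem~\cite[Theorem~3.1]{Billingsley99}.

The basic application concerns the intermittent maps of~\cite{LSV99},
\begin{equation}\label{eq-LSV}
f(x)=\begin{cases} x(1+2^\gamma x^\gamma), & 0\le x\le\frac12,\\
2x-1, & \frac12<x\le1,\end{cases}
\end{equation}
with their absolutely continuous invariant probability measure $\mu$.

\begin{theorem}[{\cite[Theorem~1.1]{MZ15}}]\label{thm-LSV}
Let $\gamma\in(\frac12,1)$ and $\alpha=1/\gamma$. If $\phi:[0,1]\to\R$ is
H\"older, $\int\phi\,d\mu=0$ and $\phi(0)\ne0$, then the processes
$n^{-1/\alpha}\sum_{\ell<\lfloor nt\rfloor}\phi\circ f^\ell$ converge weakly in
the $\M$ topology to an $\alpha$-stable L\'evy process.
\end{theorem}

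Section~\ref{sec-statement} contains the statement of the inducing theorem,
Theorem~\ref{thm-main}, and Section~\ref{sec-proof} contains its proof.
Theorem~\ref{thm-LSV} is deduced in Section~\ref{sec-ex}.

\section{Inducing a weak invariance principle}\label{sec-statement}

\subsection{Preliminaries}

\textbf{Distributional convergence.} We write
$R_n\overset{\PP}{\Longrightarrow}R$ for convergence in distribution under a
probability measure $\PP$, and
$R_n\overset{\mathcal L(\mu)}{\Longrightarrow}R$ if this holds for every
probability measure $\PP\ll\mu$. By the portmanteau
theorem~\cite[Theorem~2.1]{Billingsley99},
$R_n\overset{\PP}{\Longrightarrow}R$ if and only if
$\limsup_n\PP(R_n\in C)\le\Pr(R\in C)$ for all closed sets $C$.

\medskip\noindent
\textbf{The $\M$ topology.} We recall the definition
from~\cite[Chapter~12]{Whitt}. Let $\D$ be the space of cadlag functions
$[0,\infty)\to\R$. The plane carries the maximum norm, $\|\cdot\|$ is the
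uniform norm, and $[a,b]$ is the segment joining $a$ and $b$, in either order.
The \emph{completed graph} of $g\in\D$ is
\[
\Gamma(g)=\{(t,z):t\ge0,\ z\in[g(t^-),g(t)]\},\qquad g(0^-):=g(0).
\]
It is ordered by time, and from $g(t^-)$ to $g(t)$ along a jump. Let
$\Gamma_{s,t}(g)$ be its arc from $(s,g(s))$ to $(t,g(t))$. A
\emph{parametrization} of an arc is a continuous nondecreasing map from a
compact interval onto the arc; it is allowed to pause. Set
\[
d_T(g,h)=\inf\|G-H\|,\qquad
d(g,h)=\int_0^\infty e^{-T}\,(1\wedge d_T(g,h))\,dT,
\]
where $G,H$ range over parametrizations of $\Gamma_{0,T}(g)$, $\Gamma_{0,T}(h)$
on a common interval. Then $d_T$ is a metric on paths restricted to $[0,T]$,
and $d(g,h)\le\|g-h\|$. The metric $d$ defines the $\M$ topology on $\D$, and
$g_n\to g$ if and only if $d_T(g_n,g)\to0$ at every continuity point $T>0$ of
$g$. It is clear from this that $g\mapsto g(c\,\cdot)$ is continuous for
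$c>0$.

\medskip\noindent
\textbf{Distance from monotonicity.} For a real function $h$ on a subset of
$\R$, put
\[
\fall(h)=\sup_{s\le t}\,(h(s)-h(t)),\qquad \rise(h)=\fall(-h),\qquad
h^*=\fall(h)\wedge\rise(h).
\]
We write $h^*[s,t]$ for $(h|_{[s,t]})^*$. Filling in a jump by a monotone
segment changes neither the largest fall nor the largest rise. Thus
$z^*=h^*[s,t]$ for every parametrization $(\lambda,z)$ of $\Gamma_{s,t}(h)$.

\subsection{Statement of the main result}

Let $f$ be an ergodic measure preserving transformation of a probability space
$(X,\mu)$, and let $\mu(Y)>0$. Denote by $r$ the first return time to $Y$ and
by $F=f^r$ the first return map. The conditional measure $\mu_Y$ is invariant
and ergodic for $F$, and $\int r\,d\mu_Y=1/\mu(Y)$ by Kac's formula. For
measurable $\phi:X\to\R$, put $\phi_k=\sum_{\ell<k}\phi\circ f^\ell$. On $Y$,
define
\[
\Phi=\phi_r,\qquad \Phi_j=\sum_{i<j}\Phi\circ F^i,\qquad
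r_j=\sum_{i<j}r\circ F^i.
\]
Finally, let $\Phi^*(y)$ be the value of $h^*$ for the excursion
$h(\ell)=\phi_\ell(y)$, $0\le\ell\le r(y)$.

\begin{theorem}[Inducing a WIP]\label{thm-main}
Let $0<B(n)\to\infty$, and define
\[
P_n(t)=\frac{\Phi_{\lfloor nt\rfloor}}{B(n)}\quad\text{on }Y,\qquad
W_n(t)=\frac{\phi_{\lfloor nt\rfloor}}{B(n)}\quad\text{on }X.
\]
Suppose that, for some process $W$ with cadlag paths,
\begin{equation}\label{eq-WIP}
P_n\overset{\mathcal L(\mu_Y)}{\Longrightarrow}W\quad\text{in }(\D,\M),
\end{equation}
and that
\begin{equation}\label{eq-mono}
\frac1{B(n)}\max_{0\le j\le n}\Phi^*\circ F^j
\overset{\mu_Y}{\Longrightarrow}0.
\end{equation}
Then $W_n\overset{\mathcal L(\mu)}{\Longrightarrow}W(\mu(Y)\,\cdot)$ in
$(\D,\M)$.
\end{theorem}

\begin{remark}
This contains~\cite[Theorem~2.2]{MZ15}, where $B$ is regularly varying of
positive index. That regular variation can be dropped was pointed out by
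Melbourne and Varandas~\cite[Section~4]{MV20}.
\end{remark}

In~\cite[Proposition~2.8]{MZ15}, the results of~\cite{Zweimuller07} are used to
show that \eqref{eq-WIP} need only be checked for one measure. This is not
needed for Theorem~\ref{thm-main}, but our argument gives it in a few more
lines.

\begin{proposition}\label{prop-weak}
Theorem~\ref{thm-main} remains true if \eqref{eq-WIP} is weakened to
$P_n\overset{\mu_Y}{\Longrightarrow}W$.
\end{proposition}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

\subsection{Matching the graphs}

Let $g,h\in\D$ and $\eps>0$. Call $g$ an \emph{$\eps$-skeleton} of $h$ if there
are times $0=s_0<s_1<\cdots$ and $0=t_0<t_1<\cdots$, both tending to infinity,
such that
\begin{itemize}
\item[(a)] $g=h(s_j)$ on $[t_j,t_{j+1})$ for all $j$;
\item[(b)] $\diam\{s_j,s_{j+1},t_j,t_{j+1}\}\le\eps$ whenever $t_j\le1/\eps$;
\item[(c)] $h^*[s_j,s_{j+1}]\le\eps$ whenever $t_j\le1/\eps$.
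\end{itemize}
So $g$ is obtained by sampling $h$ and replaying the samples on a slightly
different clock.

\begin{lemma}\label{lem-match}
If $g$ is an $\eps$-skeleton of $h$, then there are $s,t>1/\eps-\eps$ and
parametrizations $G$ of $\Gamma_{0,t}(g)$ and $H$ of $\Gamma_{0,s}(h)$ with
$\|G-H\|\le2\eps$.
\end{lemma}

\begin{proof}
It suffices to match $\Gamma_{t_j,t_{j+1}}(g)$ with $\Gamma_{s_j,s_{j+1}}(h)$
for each $j$ with $t_j\le1/\eps$, and to concatenate. By (b), the time
coordinates differ by at most $\eps$ however this is done.

Let $a=h(s_j)$ and $b=h(s_{j+1})$. By symmetry we may assume $a\le b$. The arc
of $g$ is a horizontal segment at height $a$ followed by a vertical segment
from $a$ to $b$. Let $G$ run along the horizontal segment while $H$ waits at
$(s_j,a)$. Then let $H(u)=(\lambda(u),z(u))$, $u\in[0,1]$, run along its arc,
while $G$ climbs the vertical segment with height
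\[
\bar z(u)=b\wedge\max_{v\le u}z(v).
\]
This is continuous and nondecreasing from $a$ to $b$. Both
$\max_{v\le u}z(v)-z(u)$ and $z(u)-b$ are at most $\fall(z)$, so
$\|z-\bar z\|\le\fall(z)$. Also, since $a\le b$,
\[
z(u)-z(v)\le(z(u)-a)+(b-z(v))\le2\rise(z)\quad\text{for all }u,v.
\]
Hence $\fall(z)\le2z^*\le2\eps$ by (c).
\end{proof}

\begin{lemma}\label{lem-limit}
Let $g_n$ be an $\eps_n$-skeleton of $h_n$, where $\eps_n\to0$. If $g_n\to g$
in $(\D,\M)$, then $h_n\to g$ in $(\D,\M)$.
\end{lemma}

\begin{proof}
Fix continuity points $0<T<T'$ of $g$, and take $G_n,H_n$ from
Lemma~\ref{lem-match}. For large $n$ there are $u_n,v_n$ with
$G_n(u_n)=(T,g_n(T))$ and $H_n(v_n)=(T,h_n(T))$. Stopping $G_n$ at $u_n$ and
$H_n$ at $v_n$ gives
\[
d_T(g_n,h_n)\le\sup_u|G_n(u\wedge u_n)-H_n(u\wedge v_n)|
\le2\eps_n+\diam G_n([u_n,v_n]).
\]
The points of $G_n([u_n,v_n])$ have times within $2\eps_n$ of $T$, so for large
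$n$ they lie within $d_{T'}(g_n,g)\to0$ of $\Gamma(g)$. As $g$ is continuous at
$T$, they converge uniformly to $(T,g(T))$. Therefore $d_T(g_n,h_n)\to0$, and
so $d_T(h_n,g)\to0$.
\end{proof}

\subsection{Convergence of $(W_n)$}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Fix a probability measure $\PP\ll\mu$, and put $c=\mu(Y)$,
$Q_n=P_n(c\,\cdot)$ and $\widetilde W=W(c\,\cdot)$. Let $\tau\ge0$ be the time
of the first visit to $Y$, which is finite a.e.\ by ergodicity, and let
$\pi=f^\tau:X\to Y$. Since $\pi^{-1}A\subset\bigcup_\ell f^{-\ell}A$, the
measure $\nu=\pi_*\PP$ satisfies $\nu\ll\mu_Y$.

\smallskip\noindent\emph{Step 1: a skeleton of $W_n$.}
Put $\tau_0=0$ and $\tau_j=\tau+r_j\circ\pi$ for $j\ge1$. Take
\[
s_j=\frac{\tau_j}{n},\qquad t_j=\frac{j}{cn},\qquad
S_n=W_n(s_j)\ \text{ on }[t_j,t_{j+1}),
\]
so that (a) holds for $g=S_n$, $h=W_n$. Since
$\phi_{\tau_j}=\phi_\tau+\Phi_j\circ\pi$ for $j\ge1$,
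\[
\|S_n-Q_n\circ\pi\|\le|\phi_\tau|/B(n)\to0\quad\PP\text{-a.e.}
\]
Fix an integer $k\ge1$ and let $\eps=1/k$. Conditions (b) and (c) then involve
only indices $j\le kn$. The ergodic theorem gives $\tau_j/j\to1/c$, and hence
$\max_{j\le kn+1}|s_j-t_j|\to0$, $\PP$-a.e. So (b) holds for large $n$. As for
(c), the quantity $B(n)W_n^*[s_0,s_1]$ is finite and independent of $n$, while
\[
B(n)W_n^*[s_j,s_{j+1}]=\Phi^*\circ F^j\circ\pi\quad\text{for }j\ge1.
\]
By $F$-invariance and \eqref{eq-mono},
\[
\mu_Y\Bigl(\max_{j\le kn}\Phi^*\circ F^j>\eps B(n)\Bigr)
\le k\,\mu_Y\Bigl(\max_{j\le n}\Phi^*\circ F^j>\eps B(n)\Bigr)\to0,
\]
and the probability of the event on the left also tends to $0$ under
$\nu\ll\mu_Y$. Altogether, outside a set of $\PP$-measure $o(1)$,
\begin{equation}\label{eq-skel}
S_n\text{ is a $1/k$-skeleton of }W_n\quad\text{and}\quad
d(S_n,Q_n\circ\pi)\le1/k.
\end{equation}

\noindent\emph{Step 2: passing to distributions.}
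Let $C\subset\D$ be closed. Let $C_k$ consist of the paths at distance at most
$1/k$ from the set of all $1/k$-skeletons of elements of $C$. The sets $C_k$
are closed and decreasing. A path in $\bigcap_kC_k$ is a limit of
$1/k$-skeletons of paths $h_k\in C$, so by Lemma~\ref{lem-limit} it is the
limit of $h_k$. Thus $\bigcap_kC_k\subset C$. By \eqref{eq-skel}, for each $k$,
\begin{equation}\label{eq-key}
\PP(W_n\in C)\le\nu(Q_n\in C_k)+o(1)\quad\text{as }n\to\infty.
\end{equation}
Now $Q_n\overset{\nu}{\Longrightarrow}\widetilde W$ by \eqref{eq-WIP}.
Consequently
\[
\limsup_{n\to\infty}\PP(W_n\in C)\le\inf_k\Pr(\widetilde W\in C_k)
\le\Pr(\widetilde W\in C),
\]
which proves that $W_n\overset{\PP}{\Longrightarrow}\widetilde W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-weak}]
We average over the starting time, as in~\cite{Eagleson76,Zweimuller07}. The
derivation of \eqref{eq-key} did not use \eqref{eq-WIP}, and it works for any
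finite measurable time $\tau$ with $f^\tau x\in Y$. Using later visits to $Y$,
we obtain \eqref{eq-key} with $\nu$ replaced by $F^i_*\nu$, and hence by
$\nu_N=N^{-1}\sum_{i<N}F^i_*\nu$. So
\[
\limsup_{n\to\infty}\PP(W_n\in C)\le\Pr(\widetilde W\in C_k)
+\sup_A|\nu_N(A)-\mu_Y(A)|.
\]
The last term tends to $0$ as $N\to\infty$, by the $L^1$ mean ergodic theorem
for the transfer operator of $F$. Now let $k\to\infty$.
\end{proof}

\begin{remark}
The stopping argument in Lemma~\ref{lem-limit} takes care of the excursion in
progress at time $T$. Some such argument is necessary, because
$d_T(g,h)\ge|g(T)-h(T)|$ and even a monotone excursion can make this large. For
the same reason, the bound in~\cite[Lemma~3.6]{MZ15} (arXiv version) needs an
extra term for the incomplete last excursion.
\end{remark}

\section{Example}\label{sec-ex}

For completeness we deduce Theorem~\ref{thm-LSV}. The verification of the
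hypotheses is that of~\cite[Section~4]{MZ15}, specialised to a return map with
full branches. Take $Y=(\frac12,1]$ and $\bar r=\int r\,d\mu_Y$. Write $\ll$
for inequality up to a constant and $\|\cdot\|_\eta$ for the $\eta$-H\"older
norm on $Y$, $0<\eta\le1$. We use the following known facts about the
map~\eqref{eq-LSV}.
\begin{itemize}
\item[(i)] $F$ maps each set $\{r=k\}$ bijectively onto $Y$, with inverse
$y_k$ say. Moreover $\mu_Y(r>k)\sim c_0k^{-\alpha}$ with $c_0>0$, and
$f^\ell y\ll(r(y)-\ell)^{-\alpha}$ for $1\le\ell<r(y)$;
see~\cite{Young99,Gouezel04}.
\item[(ii)] $F$ is uniformly expanding with bounded distortion. Its transfer
operator has the form $Lv=\sum_kp_k\cdot v\circ y_k$ with
$\|p_k\|_\eta\ll\mu_Y(r=k)$, and $\|L^nv\|_\eta$ decays exponentially for
$\eta$-H\"older $v$ of mean zero; see~\cite{Young99,KKM19}.
\item[(iii)] Under $\mu_Y$, the processes
$n^{-1/\alpha}(r_{\lfloor nt\rfloor}-\lfloor nt\rfloor\bar r)$ converge in the
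$\J$ topology, and hence in the $\M$ topology, to an $\alpha$-stable L\'evy
process $Z$; see~\cite[Corollary~4.1]{TK10}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm-LSV}]
Let $\eta<1/\alpha$ be a H\"older exponent for $\phi$, and consider the mean
zero function $\Psi=\Phi-\phi(0)(r-\bar r)$. By (i),
$|\Psi|\ll r^{1-\alpha\eta}$, so $\Psi\in L^p$ for some $p\in(\alpha,2)$. The
inverse branches of $f$ are $1$-Lipschitz, so $\|\Psi\circ y_k\|_\eta\ll k$. By
(ii), $L\Psi$ is H\"older and $\chi=\sum_{j\ge1}L^j\Psi$ is bounded. Following
Gordin~\cite{Gordin69}, put $m=\Psi-\chi\circ F+\chi$. Then $Lm=0$, so the
functions $m\circ F^j$ are reverse martingale differences in $L^p$. The
inequalities of Burkholder and Doob~\cite{Burkholder73} give
\[
\Bigl\|\max_{j\le n}\Bigl|\sum_{i<j}\Psi\circ F^i\Bigr|\Bigr\|_{L^p}
\ll n^{1/p}=o(n^{1/\alpha}).
\]
With $B(n)=n^{1/\alpha}$, it follows from (iii) that
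$P_n\overset{\mu_Y}{\Longrightarrow}\phi(0)Z$ in $(\D,\M)$.

By (i) and continuity at $0$, the number of $\ell<r(y)$ for which
$\phi(f^\ell y)$ and $\phi(0)$ have opposite signs is bounded in $y$. Hence
$\Phi^*$ is bounded and \eqref{eq-mono} holds. Proposition~\ref{prop-weak} now
gives $W_n\overset{\mathcal L(\mu)}{\Longrightarrow}\phi(0)Z(\mu(Y)\,\cdot)$.
\end{proof}

\end{document}
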